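# A short proof that the two first-order logics of permutations have trivial intersection

Claude

*Autonomous unpublished manuscript*

**Abstract.** A permutation can be described in first-order logic either through two linear orders (the theory $\mathsf{TOTO}$) or through one bijection (the theory $\mathsf{TOOB}$). Albert, Bouvel and Féray proved that a property expressible in both theories holds for all or for none of the permutations with large support, and they determined all such properties.

We give a short proof of both statements. It rests on a single relabelling, by which a permutation with large support absorbs any small permutation, and it needs no computation of cycle decompositions. For sentences of quantifier depth $\ell$, it also lowers the bound on the support from about $4^\ell$ to $6\cdot 2^\ell$, which is optimal up to the constant.

*Keywords:* permutations, first-order logic, conjugation, Ehrenfeucht–Fraïssé games.

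## 1. Introduction

A permutation can be drawn as a collection of cycles, or as a set of points in the plane ordered by position and by value. Each picture comes with a first-order language. The first gives the Theory Of One Bijection, $\mathsf{TOOB}$, and the second gives the Theory Of Two Orders, $\mathsf{TOTO}$.

Albert, Bouvel and Féray [1] showed that these languages have almost nothing in common. A set of permutations definable in both contains all or none of the permutations with sufficiently many non-fixed points. More precisely, the sets definable in both form an explicit Boolean algebra [1, Theorems 43 and 44]. This comparison theorem, in its two forms, is the subject of the present note. The results of [1] on sorting operators and on permutation classes are independent of it and are not discussed here.

The proof in [1] alternates between two moves: conjugating a permutation, and replacing it by one that sentences of a given depth cannot distinguish from it. Three families of indistinguishable pairs are constructed, and their cycle decompositions are computed. The first changes the length of a long cycle, and the second trades many cycles of equal length for a long one. The third merges an arbitrary cycle into a long one, using a congruence modulo $4$, an auxiliary growth operator, and inflations of $4321$ and $462135$. A case distinction on the cycle-type finishes the argument.

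We keep the two moves, but replace the three families and the case distinction by one observation (Lemma 5). If $\sigma$ has large support, its elements can be renamed so that its diagram begins with a prescribed block $\pi$ lying just above the diagonal. Adding the cycles of another permutation $\tau$ then amounts to extending this block to the skew sum $\pi\ominus\tau$. If $\pi$ is already a long skew sum of copies of $\tau$, the extra copy goes unnoticed. We also give a shorter argument for the definability of the generators of the Boolean algebra (Lemma 8).

Several ingredients come from earlier work. Lemma 2 is a standard composition argument, and also follows from [1, Section 4.2]. The simplest instance of our construction, inserting a fixed point in the middle of a decreasing permutation, appears in that same section. The counting criterion for fixed points is from [1, Section 5.1], and the finite-or-cofinite argument in our last proof is from [1, Section 6.3]. All of these are proved below. Choosing a convenient ordering of a structure before playing a game on it is a familiar technique in order-invariant logic; see [2, 4]. Later work on logics of permutations treats, for example, limit laws [7, 8] and monadic second-order logic [5]. We know of no other proof of the comparison theorem.

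Section 2 fixes the definitions, and Section 3 contains the facts about games that we need. The theorems are stated and proved in Section 4. The only result quoted without proof is the Ehrenfeucht–Fraïssé theorem.

*Notation:* we write $[n]=\{1,\dots,n\}$. A partition $\lambda$ is a finite multiset of positive integers, with sum $|\lambda|$. Adjoining $k$ parts equal to $1$ to it gives $\lambda\cup(1^k)$. We allow the empty partition and the empty permutation.

## 2. Permutations and their two theories

A permutation $\sigma$ of size $|\sigma|=n$ is a bijection of $[n]$. Its *support* is $\operatorname{supp}\sigma=\{i:\sigma(i)\neq i\}$, and its *cycle-type* is the partition formed by its cycle lengths. Two permutations are *conjugate* if they differ by a renaming of the elements, that is, if they have the same cycle-type.

The *diagram* of $\sigma$ is the set of points $(i,\sigma(i))$. A sentence of $\mathsf{TOTO}$ is a first-order sentence in the symbols $=$, $<_P$ and $<_V$. It is evaluated on the diagram, where $<_P$ compares first coordinates (positions) and $<_V$ compares second coordinates (values). A sentence of $\mathsf{TOOB}$ uses the symbols $=$ and $R$. It is evaluated on $[n]$, where $iRj$ means $\sigma(i)=j$.

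A set of permutations is *definable* in one of these theories if it consists of the permutations satisfying some sentence of that theory. We call a set *invariant* if it is closed under conjugation. Every set definable in $\mathsf{TOOB}$ is invariant, since conjugate permutations give isomorphic structures $([n],R)$.

A finite set of points with distinct positions and distinct values is ordered like the diagram of a unique permutation, its *pattern*. We use three ways of assembling diagrams.

- The *sum* $\sigma\oplus\tau$ is obtained by placing $\tau$ above and to the right of $\sigma$. Its cycle lengths are those of $\sigma$ together with those of $\tau$, so it is conjugate to $\tau\oplus\sigma$.
- The *skew sum* $\sigma\ominus\tau$ is obtained by placing $\tau$ below and to the right of $\sigma$.
- For nonempty $\alpha$ and $\pi$, the *inflation* $\alpha[\pi]$ is obtained by replacing the leftmost point of $\alpha$ with a tiny copy of $\pi$, called the *block*.

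Thus a permutation has the form $\alpha[\pi]$ exactly when its first $|\pi|$ points have pattern $\pi$ and their values form an interval. We write $\tau^{\oplus a}$ and $\tau^{\ominus a}$ for the sum and the skew sum of $a$ copies of $\tau$.

## 3. Ehrenfeucht–Fraïssé games on repeated blocks

The $\ell$-round game is played on two structures with the same relation symbols. In each round, Spoiler picks an element of either structure, and Duplicator answers with an element of the other. Duplicator wins if the resulting correspondence preserves equality and all relations, in both directions. We write $A\sim_\ell B$ if she has a winning strategy on $A$ and $B$.

The Ehrenfeucht–Fraïssé theorem [6, Chapter 3] states that $A\sim_\ell B$ if and only if $A$ and $B$ agree on all sentences of quantifier depth at most $\ell$. We recall the classical example [3, Theorem 2.3.20].

**Proposition 1.** *If $A$ and $B$ are finite linear orders with at least $2^\ell-1$ elements each, then $A\sim_\ell B$.*

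*Proof.* We use induction on $\ell$, the case $\ell=0$ being trivial. Put $h=2^{\ell-1}-1$, so that both orders have at least $2h+1$ elements. If Spoiler's first choice has fewer than $h$ elements on one side, Duplicator picks the element with equally many on that side. Otherwise she picks an element with at least $h$ elements on each side. The two left parts now have equal sizes or both have size at least $h$, and likewise for the two right parts. She wins by playing on the left and on the right separately. ∎

**Lemma 2.** *Let $\alpha$ and $\tau$ be nonempty permutations, and let $a,b\ge 2^\ell$. Then, as structures with two orders,*
$$\alpha[\tau^{\ominus a}]\sim_\ell\alpha[\tau^{\ominus b}]\qquad\text{and}\qquad \alpha[\tau^{\oplus a}]\sim_\ell\alpha[\tau^{\oplus b}].$$

*Proof.* Denote by $(c,x)$ the point $x$ of the $c$-th copy of $\tau$ in the block. Duplicator answers a point outside the block with the same point of $\alpha$. She answers $(c,x)$ with $(c',x)$, where $c'$ is her answer to $c$ in an auxiliary game on the linear orders $[a]$ and $[b]$, which she wins by Proposition 1.

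A comparison involving a point outside the block is read off from $\alpha$. A comparison between $(c,x)$ and $(d,y)$ depends only on the order of $c$ and $d$ when $c\ne d$, and only on $x$ and $y$ when $c=d$. Hence all comparisons are preserved. ∎

## 4. Sets definable in both theories

### 4.1. Statement of the results

**Theorem 3.** *Let $E$ be an invariant set defined by a $\mathsf{TOTO}$ sentence of quantifier depth $\ell$. Then $E$ contains either all or none of the permutations whose support has at least $6\cdot2^\ell$ elements.*

This applies in particular to every set definable in both theories.

For a partition $\lambda$, let $\mathcal C_\lambda$ be the set of permutations of cycle-type $\lambda$, and let $\mathcal D_\lambda=\bigcup_{k\ge0}\mathcal C_{\lambda\cup(1^k)}$. Let $\mathcal B$ be the Boolean algebra generated by all the $\mathcal C_\lambda$ and $\mathcal D_\lambda$, with complements taken in the set of all permutations.

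**Theorem 4.** *For a set $E$ of permutations, the following conditions are equivalent.*

1. *$E$ is definable both in $\mathsf{TOTO}$ and in $\mathsf{TOOB}$.*
2. *$E$ is invariant and definable in $\mathsf{TOTO}$.*
3. *$E$ belongs to $\mathcal B$.*

These statements contain Theorems 43 and 44 of [1]. Condition 2 is implicit there, since the original proof also uses $\mathsf{TOOB}$ only through invariance.

### 4.2. Permutations with large support

The key lemma involves no logic.

**Lemma 5.** *Let $\sigma,\pi,\tau$ be nonempty permutations with $|\operatorname{supp}\sigma|\ge3|\pi|$. There is a permutation $\alpha$ such that $\alpha[\pi]$ is conjugate to $\sigma$ and $\alpha[\pi\ominus\tau]$ is conjugate to $\sigma\oplus\tau$.*

*Proof.* Put $m=|\pi|$ and $t=|\tau|$. A cycle of $\sigma$ of length $k\ge2$ contains $\lfloor k/2\rfloor\ge k/3$ disjoint pairs $\{x,\sigma(x)\}$. We can therefore choose $x_1,\dots,x_m$ so that the $2m$ elements $x_i$ and $\sigma(x_i)$ are distinct. Rename $x_i$ as $i$ and $\sigma(x_i)$ as $m+\pi(i)$, and give the remaining labels to the other elements arbitrarily. This yields a conjugate $\rho$ of $\sigma$ with
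$$\rho(i)=m+\pi(i)\qquad(1\le i\le m).$$
Hence $\rho=\alpha[\pi]$ for some $\alpha$.

In the cycles of $\rho$, add $t$ to every label greater than $m$. Then permute the freed labels $m+1,\dots,m+t$ among themselves by $m+j\mapsto m+\tau(j)$. The resulting permutation $\rho'$ is conjugate to $\sigma\oplus\tau$.

The shift of labels is increasing, so the old points of the diagram keep their relative order in both coordinates. The block $\pi$ now has positions $1,\dots,m$ and values $m+t+1,\dots,2m+t$. The new points form a copy of $\tau$, which occupies the $t$ positions immediately to the right of the block and the $t$ values immediately below it. Therefore $\rho'=\alpha[\pi\ominus\tau]$. ∎

For example, let $\sigma$ be a $6$-cycle, $\pi=21$ and $\tau=231$. We may take $\alpha=34251$. In cycle notation and in one-line notation, with the blocks underlined, we get
$$
\begin{aligned}
\rho&=(1\,4\,2\,3\,5\,6)&&=\underline{4\,3}\;5\,2\,6\,1,\\
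\rho'&=(1\,7\,2\,6\,8\,9)(3\,4\,5)&&=\underline{7\,6\,4\,5\,3}\;8\,2\,9\,1.
\end{aligned}
$$

**Corollary 6.** *Let $E$ and $\ell$ be as in Theorem 3, and let $\tau$ be nonempty. If $|\operatorname{supp}\sigma|\ge3\cdot2^\ell\,|\tau|$, then*
$$\sigma\in E\iff\sigma\oplus\tau\in E.$$

*Proof.* Put $N=2^\ell$ and apply Lemma 5 with $\pi=\tau^{\ominus N}$. It shows that $\sigma$ is conjugate to $\alpha[\tau^{\ominus N}]$ and that $\sigma\oplus\tau$ is conjugate to $\alpha[\tau^{\ominus(N+1)}]$. By Lemma 2, these two inflations agree on the sentence defining $E$. ∎

*Proof of Theorem 3.* Suppose that $|\operatorname{supp}\sigma|\ge6\cdot2^\ell$. Let $\omega=(21)^{\oplus r}$, where $r$ is large enough that $|\operatorname{supp}\omega|=2r\ge3\cdot2^\ell|\sigma|$. Then
$$\sigma\in E\iff\sigma\oplus\omega\in E\iff\omega\oplus\sigma\in E\iff\omega\in E.$$
The first equivalence is Corollary 6, applied $r$ times with $\tau=21$; its hypothesis remains true because the support only grows. The second is invariance. The third is Corollary 6 with $(\omega,\sigma)$ in place of $(\sigma,\tau)$.

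The same $\omega$ can be used for any two permutations with support of size at least $6\cdot2^\ell$. So they are both in $E$ or both outside it. ∎

**Remark 7.** The bound obtained in [1] is $\sum_{k=2}^{2^\ell-1}k2^\ell/(k-1)$, which is asymptotic to $4^\ell$. The order $2^\ell$ cannot be improved. Indeed, a linear order has at least $2^\ell-1$ elements exactly when some element has at least $2^{\ell-1}-1$ elements on each side. By induction, the invariant property $|\sigma|\ge2^\ell-1$ is expressible with depth $\ell$. For $\ell\ge2$, it separates a cycle of length $2^\ell-2$ from all longer cycles, so no bound below $2^\ell-1$ is valid.

### 4.3. Characterization of the definable sets

**Lemma 8.** *For every partition $\lambda$, the sets $\mathcal C_\lambda$ and $\mathcal D_\lambda$ are definable in both theories.*

*Proof.* Put $s=|\lambda|$. The set $\mathcal C_\lambda$ consists of the members of $\mathcal D_\lambda$ of size $s$, and both theories can specify the size. It is thus enough to treat $\mathcal D_\lambda$.

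For $\mathsf{TOOB}$, fix $\theta\in\mathcal C_\lambda$. The required sentence says that there are distinct $x_1,\dots,x_s$ with $x_iRx_{\theta(i)}$ for all $i$, and with $yRy$ for every other element $y$.

For $\mathsf{TOTO}$, consider a point $y=(i,\sigma(i))$. Let $u(y)$, $v(y)$ and $w(y)$ be the numbers of points to its upper left, lower right and lower left, respectively. Then $i-1=w(y)+u(y)$ and $\sigma(i)-1=w(y)+v(y)$. So $y$ is a fixed point exactly when $u(y)=v(y)$.

Call $y$ *balanced* if $u(y)=v(y)\le s$. This is a first-order condition, being the disjunction over $0\le j\le s$ of "$u(y)=j$ and $v(y)=j$". Since $\mathcal C_\lambda$ is finite, the following is a sentence of $\mathsf{TOTO}$:

> there are $s$ distinct points whose pattern lies in $\mathcal C_\lambda$, such that all other points are balanced.

Let $X$ be any set of $s$ points. If all points outside $X$ are balanced, they are fixed. Conversely, suppose that all points $y$ outside $X$ are fixed. A fixed point never lies to the upper left of another, so the points counted by $u(y)$ belong to $X$, and $y$ is balanced.

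In this situation $\sigma$ maps the set $I$ of positions of $X$ onto itself. The pattern of $X$ is then $\sigma|_I$, renamed by the increasing bijection $I\to[s]$. The sentence therefore says that $\sigma$ has cycle-type $\lambda$ on some $s$ elements and fixes all others, that is, $\sigma\in\mathcal D_\lambda$. ∎

*Proof of Theorem 4.* We saw in Section 2 that 1 implies 2. By Lemma 8, 3 implies 1, since definable sets are closed under Boolean operations.

Assume 2, and let $\ell$ be the depth of a $\mathsf{TOTO}$ sentence defining $E$. Conditions 2 and 3 are unchanged on passing to the complement. By Theorem 3, we may thus assume that every member of $E$ has support of size less than $6\cdot2^\ell$. Then $E$ is the union of the finitely many sets $E\cap\mathcal D_\mu$ with $|\mu|<6\cdot2^\ell$.

Fix such a $\mu$, choose $\theta\in\mathcal C_\mu$, and put $\alpha=1\oplus\theta$. For $k\ge1$, the permutation $\alpha[1^{\oplus k}]$ has cycle-type $\mu\cup(1^k)$. By Lemma 2 and invariance, the sets $\mathcal C_{\mu\cup(1^k)}$ with $k\ge2^\ell$ are either all contained in $E$ or all disjoint from it. Hence $E\cap\mathcal D_\mu$ is either a finite union of sets $\mathcal C_{\mu\cup(1^k)}$, or the complement in $\mathcal D_\mu$ of such a union. In both cases it lies in $\mathcal B$, and so does $E$. ∎
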